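# A Secondary Term for $S_4\times A$ Extensions over $\mathbb{Q}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the smoothed count of $S_4\times A$ extensions of $\mathbb{Q}$ by discriminant has a negative secondary term of order $X^{5/(6|A|)}$. Here $A$ is any finite abelian, or even nilpotent, group. The same statement for all finite groups is equivalent to the discriminant multiplicity conjecture. We also make the secondary term for quartic fields uniform in the local conditions.

**Key words.** Malle's conjecture, secondary term, quartic fields, Shintani zeta functions, uniformity estimates.

## 1. Introduction

For a transitive group $G\subset S_n$, let $N(G,X)$ count the degree $n$ fields with Galois group $G$ and absolute discriminant at most $X$. Malle's conjecture [Mal] predicts its order of growth, but says nothing about lower order terms. For cubic fields, a secondary term of order $X^{5/6}$ was established by Bhargava, Shankar and Tsimerman [BST] and by Taniguchi and Thorne [TT1]. Its analogue for $S_3$ sextic fields was obtained recently in [Sec]. Wang carried the cubic secondary term over to direct products.

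**Theorem 1.1** ([W1]). *If $A$ is abelian and every prime factor of $m=|A|$ exceeds $5$, then for some $\delta>0$*
$$N(S_3\times A,X)=C_1X^{1/m}+C_2X^{5/(6m)}+O(X^{5/(6m)-\delta}).$$

She conjectured [W1, Conjecture 1] that a secondary term of order $X^{c_1}$ for $G_1\subset S_{n_1}$ produces one of order $X^{c_1/n_2}$ for $G_1\times G_2$, whenever $G_2\subset S_{n_2}$ satisfies $\operatorname{ind}(G_2)>n_2/(n_1c_1)$.

For $G_1=S_4$, the secondary term has since been found by Shankar and Tsimerman. Throughout, $\psi\ge0$ is a smooth, compactly supported function on $[0,\infty)$, and $\tilde\psi$ is its Mellin transform.

**Theorem 1.2** ([ST2], Theorem 1). *Let $F(\Sigma)$ be the set of $S_4$ quartic fields whose completions lie in prescribed nonempty sets $\Sigma_p$ at finitely many primes. Then*
$$\sum_{K\in F(\Sigma)}\psi\Big(\frac{\operatorname{Disc}K}{X}\Big)=C_1(\Sigma)\tilde\psi(1)X+C_{5/6}(\Sigma)\tilde\psi(5/6)X^{5/6}+O_{\Sigma}(X^{13/16+\epsilon}).$$

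Every regular group $G_2$ satisfies Wang's inequality when $G_1=S_4$. The main term for $S_4\times A$ is known for abelian $A$ [W2, MTTW] and for certain nilpotent $A$ [MR]. Our main result supplies the secondary term. Write $N(G,\psi,X)$ for the count of $G$-fields with weight $\psi(\operatorname{Disc}/X)$.

**Theorem 1.3.** *Let $H$ be any finite nilpotent group, of order $m$, and view $S_4\times H$ inside $S_{4m}$. There are constants $C_1>0$ and $C_2<0$ such that, for every $\delta<1/(300m)$,*
$$N(S_4\times H,\psi,X)=C_1\tilde\psi\Big(\frac1m\Big)X^{1/m}+C_2\tilde\psi\Big(\frac5{6m}\Big)X^{5/(6m)}+O\big(X^{5/(6m)-\delta}\big).$$

No condition is placed on the primes dividing $m$. The case $H=C_2$ counts octic $S_4\times C_2$ fields. By partial summation, the unsmoothed count $N(S_4\times H,X)$ is never of the form $cX^{1/m}+o(X^{5/(6m)})$.

Apart from the existence of an $H$-field, nilpotency enters only through the following form of the discriminant multiplicity conjecture.

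> **(M)** The number of Galois $H$-fields unramified outside $q$ is $O(q^\epsilon)$.

**Theorem 1.4.** *Theorem 1.3 holds for every finite Galois group $H$ over $\mathbb{Q}$ that satisfies (M). Conversely, if it holds for every finite Galois group over $\mathbb{Q}$, then every finite group satisfies (M).*

The method also gives a uniform version of Theorem 1.2.

**Theorem 1.5.** *If $\Sigma$ imposes conditions only at primes dividing $q$, the error in Theorem 1.2 is $O(q^3X^{0.83+\epsilon})$, with a constant independent of $\Sigma$.*

Like Theorem 1.2, our asymptotic formulas use a smooth weight. We do not prove them with a sharp cutoff, and we do not treat nonregular $G_2$.

The proof must sum Theorem 1.2 over infinitely many $H$-fields, and a crude dependence on $\Sigma$ is not enough for this. When $H=C_2$, a prime ramified in the quadratic field has weight only $p^{-5/3}$ at $s=5/6$. We therefore expand the local discriminant of the compositum in orbital integrals on the space of pairs of ternary quadratic forms. Its large terms are produced by four functions with unusually small Fourier transforms. The remainder is absorbed by functions that isolate a single local algebra. The resulting Shintani zeta functions are summed using their functional equation and a uniformity estimate for inertia of order $3$. Sieving with Shintani zeta functions goes back to [TT1], and to [ST1] in the quartic case.

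Section 2 collects background, Section 3 proves the uniformity estimate, and Section 4 proves the theorems.

**Notations**

- *Quartic algebra*: an étale algebra of degree $4$. Similarly in degrees $2$ and $3$.
- $\operatorname{Disc}$, $\operatorname{Disc}_p$: the absolute discriminant and its $p$-part.
- $K_p$: the algebra $K\otimes\mathbb{Q}_p$.
- $h_2(E)$: the size of the $2$-torsion in the class group of $E$.
- $\sigma$: the real part of $s$.
- Implied constants may depend on $H$, $\psi$ and $\epsilon$, but never on $p$.

## 2. Preliminaries

### 2.1 Discriminant of $S_4\times H$

Let $L$ denote a Galois $H$-field. Fix a finite set $T$ of primes containing those that divide $6m$ and those excluded in Lemma 2.3. Let $q_L$ be the product of the primes outside $T$ that ramify in $L$.

The $S_4\times H$ fields are the composita $KL$, where $K$ is an $S_4$ quartic field whose Galois closure is disjoint from $L$. The compositum determines the pair. Indeed, the factor $S_4$ is the normal closure of a point stabilizer, and the factor $H$ is its centralizer.

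For $p\notin T$, the *type* of a quartic algebra $K_p$ is the cycle type of a generator of inertia. We write $\operatorname{Disc}_pK=p^{\operatorname{ind}K_p}$. For any quartic algebra $K$ over $\mathbb{Q}$, put
$$\omega_L(K,s)=\operatorname{Disc}(K\otimes L)^{-s/m}=\prod_p\omega_{L,p}(K_p,s).$$
Suppose $p\notin T$ has ramification index $e$ in $L$. Counting inertia orbits as in [W2] gives $\omega_{L,p}=p^{-ws}$, where $w=4-e^{-1}\sum_c\gcd(|c|,e)$ and $c$ runs over the cycles of the type. The values of $w$ are as follows.

| type | $1$ | $(12)$ | $(12)(34)$ | $(123)$ | $(1234)$ |
|---|---|---|---|---|---|
| $e=1$ | $0$ | $1$ | $2$ | $2$ | $3$ |
| $e=2$ | $2$ | $2$ | $2$ | $3$ | $3$ |
| $e=3$ | $8/3$ | $3$ | $10/3$ | $8/3$ | $11/3$ |

For $e\ge4$ we always have $w\ge3$.

### 2.2 Zeta Functions

Let $V$ be the space of pairs $x=(Q_1,Q_2)$ of quadratic forms in $z_1,z_2,z_3$, with coefficients $a_{ij}$ and $b_{ij}$. The group
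$$G=\{(g_2,g_3)\in\mathrm{GL}_2\times\mathrm{GL}_3:\det g_2\det g_3=1\}$$
acts on $V$. Let $\Delta(x)$ be the discriminant of the resolvent cubic form $4\det(u_1Q_1+u_2Q_2)$. It has degree $6$ in each of $Q_1$ and $Q_2$.

Over a field of characteristic other than $2$ and $3$, the orbits with $\Delta\neq0$ correspond to quartic algebras $K$ through the scheme $Q_1=Q_2=0$, and the stabilizer is $\operatorname{Aut}K$ [WY]. Write $V_K$ for the orbit. Fourier transforms are taken with respect to the trace pairing of Gram matrices. For odd $p$, the indicator function $\mathbf 1$ of $V(\mathbb{Z}_p)$ is its own transform.

For a Schwartz function $\Phi$ on $V(\mathbb{Q}_p)$ and $x\in V_K$, define
$$Z(K,\Phi,s)=\int_{G(\mathbb{Q}_p)}\Phi(gx)|\Delta(gx)|^s\,dg=c_p|\operatorname{Aut}K|\int_{V_K}\Phi(y)|\Delta(y)|^{s-1}\,dy.\tag{2.1}$$
Here $G(\mathbb{Z}_p)$ has volume $1$, and $c_p\asymp1$ is the usual Jacobian constant.

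Suppose $\Phi$ is $G(\mathbb{Z}_p)$-invariant and supported on $V(\mathbb{Z}_p)$. Bhargava's parametrization [B1] then gives
$$Z(K,\Phi,s)=\sum_{(R,C)}\Phi(x_{R,C})\operatorname{Disc}_p(R)^{-s},\tag{2.2}$$
where $R$ runs over the orders of $K$, $C$ runs over the cubic resolvent rings of $R$, and $x_{R,C}$ is the corresponding pair. An order of index $1$ or $p$ has exactly one resolvent. For the maximal order, the scheme $Q_1=Q_2=0$ is $\operatorname{Spec}R$ [Woo].

Let $\Phi=\prod_p\Phi_p$, with $\Phi_p=\mathbf 1$ for almost all $p$. The Shintani zeta function is
$$\xi(\Phi,s)=\sum_K\frac1{|\operatorname{Aut}K|}\prod_pZ(K_p,\Phi_p,s),$$
summed over quartic algebras over $\mathbb{Q}$. Since $G$ has class number one, this is the usual sum over $G(\mathbb{Z})$-orbits, weighted by the $G(\hat{\mathbb{Z}})$-average of $\Phi$. Let $\xi_j$ be the part in which $K$ has $j$ complex places, and put
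$$P(s)=(s-1)^4(s-5/6)^2(s-3/4)^2.$$

**Theorem 2.1** ([SS]; see [Kim, Theorem 5.18], [ST1], and [ST2, §2.3]). *The series converges absolutely for $\sigma>1$. The function $P(s)\xi(\Phi,s)$ is entire, of polynomial growth in vertical strips, and*
$$\xi(\Phi,1-s)=\sum_{j=0}^2\gamma_j(s)\,\xi_j(\hat\Phi,s).$$
*The $\gamma_j$ do not depend on $\Phi$. In $\sigma>1/4$ they are holomorphic, of polynomial growth in vertical strips.*

### 2.3 Two Local Integrals

A *coordinate lattice* in $V(\mathbb{Q}_p)$ is a lattice defined by lower bounds on the valuations of the $a_{ij}$ and $b_{ij}$.

**Lemma 2.2.** *For a coordinate lattice $\Lambda$ and $0\le\kappa<1/6$,*
$$\int_\Lambda|\Delta|^{-\kappa}\ll_\kappa\operatorname{vol}(\Lambda)\,\big(\sup_\Lambda|\Delta|\big)^{-\kappa}.$$

*Proof.* Let $f$ be a polynomial of degree at most $6$ in one variable, and let $\|f\|$ be the largest absolute value of its coefficients. On $\mathbb{Z}_p$ we have $|f(z)|=\|f\|\prod|z-\alpha|$, the product being over the integral roots. Hölder's inequality gives $\int_{\mathbb{Z}_p}|f|^{-\kappa}\ll\|f\|^{-\kappa}$. Now rescale $\Lambda$ to $\mathbb{Z}_p^{12}$ and apply this to one variable at a time. At each step, keep the coefficient that contains the largest monomial of $\Delta$. ∎

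Write $Z(K,\mathbf 1,s)=\sum_jn_j(K)p^{-js}$. Only $j=\operatorname{ind}K+2l$ with $l\ge0$ occur.

**Lemma 2.3.** *For all but finitely many $p$, we have*
$$n_{\operatorname{ind}K}=1,\qquad n_{\operatorname{ind}K+2}\le6,\qquad n_j\ll p^{(1/4+\epsilon)j}.$$

*Proof.* Orders of index $p$ correspond to ideals of codimension $2$ in $\mathcal O_K/p$, and there are at most $6$ of these. With (2.2), this gives the first two claims.

The $b$-function of $\Delta$ is [Kim]
$$(s+1)^4(s+\tfrac56)^2(s+\tfrac76)^2(s+\tfrac34)^2(s+\tfrac54)^2.$$
Hence $\Delta$ has log canonical threshold $3/4$ [Kol, Theorem 10.6]. That is, the numerical data $(N_i,\nu_i)$ of an embedded resolution satisfy $\nu_i\ge\frac34N_i$. For almost all $p$, Denef's formula [Den, Theorem 3.1] reads
$$\int_{V(\mathbb{Z}_p)}|\Delta|^{-\kappa}=p^{-12}\sum_Ic_I\prod_{i\in I}\frac{p-1}{p^{\nu_i-\kappa N_i}-1}.$$
Here $c_I\ll p^{12-|I|}$ counts the $\mathbb{F}_p$-points of a stratum of the resolution. The integral is therefore $O_\kappa(1)$ for $\kappa<3/4$. By (2.1), $Z(K,\mathbf 1,1/4+\epsilon)\ll1$, which gives the last claim. ∎

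## 3. Uniformity

For a quartic algebra $K$ over $\mathbb{Q}$, let $q_1,q_2,q_3,q_4$ be the products of the primes outside $T$ of type $(12)$, $(12)(34)$, $(123)$, $(1234)$ respectively. The cubic resolvent algebra $E$ of $K$ has $\operatorname{Disc}E\asymp q_1q_4q_3^2$.

Given $E$, the algebra $K$ is determined by a class $\alpha\in E^\times/E^{\times2}$ of square norm. This class has even valuation away from $T$ and $q_1q_2q_4$. Therefore
$$\#\{K\text{ with given }E\text{ and }q_2\}\ll h_2(E)\,(q_2\operatorname{Disc}E)^\epsilon.\tag{3.1}$$
We also use two known bounds for cubic algebras:
$$\#\{E:\operatorname{Disc}E\le X,\ E\text{ totally ramified at all }p\mid q\}\ll Xq^{-2+\epsilon},\qquad h_2(E)\ll(\operatorname{Disc}E)^{0.28}.\tag{3.2}$$
Here $q$ is squarefree. For fields these are [DW, Proposition 6.2] and [BSTTTZ]. The other cases are elementary, by genus theory.

**Theorem 3.1.** *The number of quartic algebras with $q_1q_4q_3^2\le X$, $q_3\ge F$ and $q_2\le Q$ is*
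$$O\big((QX)^\epsilon\,Q\,(X/F+X^{11/12})\big).$$

Call $K$ *ordinary* if $q_3\le(q_1q_4q_3^2)^{1/12}$, and *exceptional* otherwise. In a dyadic range, the term $X/F$ dominates for ordinary algebras and $X^{11/12}$ dominates for exceptional ones. Summing over dyadic ranges gives the following.

**Corollary 3.2.** *For every $\epsilon>0$, the series*
$$\sum_{K\ \mathrm{ordinary}}(q_1q_2q_3q_4)^{-1-\epsilon}\qquad\text{and}\qquad\sum_{K\ \mathrm{exceptional}}(q_1q_4q_3^2)^{-11/12-\epsilon}\,q_2^{-1-\epsilon}$$
*converge.*

We need the geometric sieve of Ekedahl and Bhargava [B3] for squarefree moduli. Related versions appear in [TT3] and [W2].

**Lemma 3.3.** *Let $\mathcal Y\subset\mathbb{A}^n_{\mathbb{Z}}$ be closed, with generic fibre of codimension at least $2$. Consider a box centred at $0$, of volume $\mathcal V$, with sides in $[B,X^{O(1)}]$, where $B\ge1$. The number of its integer points that lie on $\mathcal Y$ modulo some squarefree $q\in[F,X]$ is $O(X^\epsilon\mathcal V(F^{-1}+B^{-1}))$.*

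*Proof.* We use induction on $n$. For $n=1$ the modulus $q$ is bounded, and the claim is clear.

Write $x=(x',x_n)$. The ideal of $\mathcal Y$ contains a nonzero polynomial $R(x')$. There are $O(\mathcal V/B)$ points with $R(x')=0$. For every other $x'$ we have $q\mid R(x')$, so there are $O(X^\epsilon)$ choices of $q$.

Let $\mathcal Y'\subset\mathbb{A}^{n-1}$ be cut out by the coefficients, with respect to $x_n$, of the equations of $\mathcal Y$. It also has codimension at least $2$. Let $q'$ be the product of the primes $p\mid q$ for which $x'\in\mathcal Y'(\mathbb{F}_p)$, and suppose $F'\le q'<2F'$.

By induction, the possible $x'$ form a proportion $O(X^\epsilon(1/F'+1/B))$ of their box. Given $x'$ and $q$, the coordinate $x_n$ lies in $O(X^\epsilon)$ classes modulo $q/q'$. These form a proportion $O(X^\epsilon\min(1,F'/F+1/B))$ of its range. Multiply the two proportions and sum over dyadic $F'$. ∎

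**Proof of Theorem 3.1.** By (3.1), it suffices to prove
$$\sum_Eh_2(E)\ll X^\epsilon(X/F+X^{11/12}),$$
where $\operatorname{Disc}E\ll X$ and $q_3\ge F$. By (3.2) there are $O(X^{1+\epsilon}/F)$ such $E$. Those that are not fields have $h_2(E)\ll X^\epsilon$. The cyclic fields contribute $O(X^{1/2+0.28+\epsilon})$.

For a noncyclic field $E$, the number $h_2(E)-1$ is at most the number of $S_4$ quartic fields with resolvent $E$ and the same discriminant [Hei]. Let $\mathcal Y\subset V$ be the locus where the resolvent form has a triple root. It is a proper closed subset of the irreducible hypersurface $\Delta=0$, so it has codimension at least $2$. The pairs attached to our quartic fields lie on $\mathcal Y$ modulo $q_3$.

We count these orbits by the averaging method of [B2, §2]. By [B2, Lemma 11], the $S_4$ points with $a_{11}=0$ contribute $O(X^{11/12})$. The others are counted in boxes of volume $\asymp\lambda^{12}$ whose shortest side is $\asymp\lambda t^{-1}s_1^{-4}s_2^{-2}\gg1$. The counts are integrated over $\lambda\ll X^{1/12}$ and $t,s_1,s_2\gg1$, with density $t^{-2}s_1^{-6}s_2^{-6}$. By Lemma 3.3 the total is
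$$\ll X^\epsilon\int\Big(\frac{\lambda^{12}}F+\lambda^{11}ts_1^4s_2^2\Big)\frac{d^\times\lambda\,d^\times t\,d^\times s_1\,d^\times s_2}{t^2s_1^6s_2^6}\ll X^\epsilon\Big(\frac XF+X^{11/12}\Big).\qquad∎$$

## 4. Main Proof

Until Section 4.8, $H$ is any finite group that satisfies (M).

### 4.1 Framework

Define
$$D_L(s)=\sum_K\omega_L(K,s),\qquad \xi_L(s)=\sum_K\frac{\omega_L(K,s)}{|\operatorname{Aut}K|}.$$
The first sum is over $S_4$ quartic fields with Galois closure disjoint from $L$. The second is over all quartic algebras. By Section 2.1, $\sum_LD_L(s)$ is the sum of $\operatorname{Disc}^{-s/m}$ over all $S_4\times H$ fields.

Call a family $(F_L)$ of Dirichlet series *summable* if each $P(s)F_L(s)$ continues holomorphically to $\sigma>0.83$ and
$$\sum_L|P(s)F_L(s)|\ll|s|^{O(1)}\qquad(\sigma>0.83).$$
We prove that $(\xi_L)$ is summable, and deduce that $(D_L)$ is summable.

Each test function $\Phi\ge0$ below comes with an integer *shift* $i$. The shift of $\mathbf 1$ is $0$. We normalize
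$$Y(K,\Phi,s)=p^{is}Z(K,\Phi,s),\qquad Y^*(K,\Phi,\theta)=p^{i(1-\theta)}Z(K,|\hat\Phi|,\theta).$$
We say that $\Phi$ has *dual exponents* $(c,k)$ if, for all $K$,
$$Y^*(K,\Phi,\theta)\ll p^{c-k(1-\theta)+O(\epsilon)}\qquad\text{for }\theta=1+\epsilon\text{ and }\theta=\tfrac{11}{12}+\epsilon.$$
All our $\hat\Phi$ are supported in $p^{-O(1)}V(\mathbb{Z}_p)$. So by (2.1), the case $\theta=1+\epsilon$ follows from $\|\hat\Phi\|_1\ll p^c$.

In Sections 4.2–4.4 we assume $p\notin T$, and $K$ is a quartic algebra over $\mathbb{Q}_p$.

### 4.2 Test Functions from the Pencil of Conics

For $x\in V(\mathbb{Z}_p)$ and $u\in\mathbb{P}^1(\mathbb{F}_p)$, call $Q_u=u_1Q_1+u_2Q_2\bmod p$ a *member* of the pencil. For $i=0,1,2$ we define a function $\Psi_i$ on $V(\mathbb{Z}_p)$, with shift $i$.

- $\Psi_0(x)$ counts pairs $(u,\ell)$, where $\ell$ is an $\mathbb{F}_p$-line on which $Q_u$ vanishes.
- $\Psi_1(x)$ counts pairs $(u,z)$, where $z\in\mathbb{P}^2(\mathbb{F}_p)$ is a common zero of the pencil that lies in the kernel of $Q_u$.
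- $\Psi_2(x)$ counts the $u$ for which $Q_u$ has rank one.

The use of subspace counts to control Fourier transforms on $V$ comes from [TT2]. The way $\Psi_0$ cancels orders of index $p$ is modelled on the switching argument of [BST].

Put $\nu(K)=n_2(K)$ if $K$ is unramified, and $\nu(K)=0$ otherwise.

**Lemma 4.1.** *For $\sigma\ge0.83$,*
$$\begin{aligned}Z(K,\mathbf 1,s)&=p^{-s\operatorname{ind}K}+\nu(K)p^{-2s}+O(p^{-2.32+\epsilon}),\\ Y(K,\Psi_0,s)&=\nu(K)+O(p^{-0.49+\epsilon}),\\ Y(K,\Psi_1,s)&=1_{(12)}(K)+O(p^{-0.49+\epsilon}),\\ Y(K,\Psi_2,s)&=1_{(12)(34)}(K)+O(p^{-0.49+\epsilon}).\end{aligned}$$
*If $K$ has type $(123)$, the first error is $O(p^{-3.32})$. The other three are then $O(p^{-0.82+\epsilon})$, and they are $O(p^{-5/6})$ for $\sigma\ge11/12$.*

*Proof.* We use (2.2) and put $j=v_p(\Delta(x))$.

*Terms with $j\le i$.* If $j=0$, the pencil has four distinct base points, so $\Psi_1=0$. Each rational pair of base points spans a line lying in exactly one member, so $\Psi_0=\nu(K)$. If $j=1$, the base scheme is $\operatorname{Spec}\mathcal O_K/p$ with $K$ of type $(12)$. It has one double point, so $\Psi_1=1$.

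Suppose some member has rank one, say $Q_1\equiv cz_3^2$. Replace $z_3$ by $\sqrt p\,z_3$ and divide $Q_1$ by $p$. This gives an integral pair whose discriminant has valuation $j-2$, so $j\ge2$. If $j=2$, the new pair reduces to $(cz_3^2+f(z_1,z_2),\,g(z_1,z_2))$ and has four distinct zeros. Inertia acts on them by $z_3\mapsto-z_3$, without a fixed point. Thus $K$ has type $(12)(34)$.

Conversely, for a maximal order of type $(12)(34)$, the base scheme consists of two double points. The square of the line through them is the unique member of rank one. This proves the main terms.

*Bounds for $\Psi_i$.* We use four implications, all modulo $p$.

- If every member is singular, then $j\ge4$.
- If some member is zero, then $j\ge6$.
- If moreover every member has rank at most one, then $p^2$ divides the resolvent form, so $j\ge8$.
- If every member is zero, then $j\ge12$.

For $j\le3$ there are at most three singular members, none of them zero, so $\Psi_i\le6$. If no member is zero, at most two have rank one, so $\Psi_2\le2$ and $\Psi_0,\Psi_1\ll p$. If exactly one member is zero, then $\Psi_0,\Psi_1\ll p^2$, and $\Psi_1\ll p$ unless $j\ge8$. In every case $\Psi_0,\Psi_1\ll p^3$ and $\Psi_2\ll p$. Consequently
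$$\Psi_0\ll p^{j/3},\qquad\Psi_1\ll p^{j/4},\qquad\Psi_2\ll p,\qquad\Psi_2\le2\ \text{ for }j\le5.$$

*Remaining terms.* By Lemma 2.3, the terms with $i<j\le3$ contribute $O(p^{-\sigma})$ to $Y(K,\Psi_i,s)$. The term $j=3$ contributes $O(p^{-3\sigma})$ to $Z(K,\mathbf 1,s)$. For type $(123)$, $j$ is even and $n_4\le6$. Up to factors $p^\epsilon$, which arise only from the bound $n_j\ll p^{(1/4+\epsilon)j}$, the terms with $j\ge4$ contribute:

| | any $K$ | type $(123)$ |
|---|---|---|
| $\mathbf 1$ | $p^{1-4\sigma}$ | $p^{-4\sigma}+p^{3/2-6\sigma}$ |
| $\Psi_0$ | $p^{7/3-4\sigma}$ | $p^{7/3-4\sigma}$ |
| $\Psi_1$ | $p^{2-3\sigma}$ | $p^{1-3\sigma}+p^{3-5\sigma}$ |
| $\Psi_2$ | $p^{1-2\sigma}+p^{5/2-4\sigma}$ | $p^{-2\sigma}+p^{5/2-4\sigma}$ |

These bounds decrease with $\sigma$. Evaluating them at $0.83$ and $11/12$ completes the proof. ∎

**Lemma 4.2.** *Each $\Psi_i$ has dual exponents $(3,4)$.*

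*Proof.* Each $\Psi_i$ is a signed sum of $O(p^3)$ indicator functions of $G(\mathbb{Z}_p)$-translates of lattices $\Lambda\subset V(\mathbb{Z}_p)$. Here $\Lambda$ is defined by requiring $p$ to divide one of the following sets of coordinates:

- for $\Psi_0$: $a_{11},a_{12},a_{22}$;
- for $\Psi_1$: $a_{11},a_{12},a_{13},b_{11}$;
- for $\Psi_2$: all $a_{ij}$ except $a_{33}$, or all $a_{ij}$.

The transform of $1_\Lambda$ is $1_{\Lambda^\vee}/\operatorname{vol}(\Lambda^\vee)$, so $\|\hat\Psi_i\|_1\ll p^3$. Each list contains $a_{12}$, so $\Lambda^\vee$ contains the point $(p^{-1}z_1z_2,\ z_1^2+z_2^2+z_3^2)$. At this point $|\Delta|=p^6$. By (2.1) and Lemma 2.2, $Z(K,|\hat\Psi_i|,\theta)\ll p^{3-6(1-\theta)}$ for $\theta=11/12+\epsilon$. Finally, $i\le2$. ∎

### 4.3 Test Functions for a Single Algebra

The lattices in this section are of the kind introduced by Moy and Prasad [MP].

**Lemma 4.3.** *For each $K$ there is a function $\Phi_K$, with dual exponents $(6,12)$, such that $Y(K',\Phi_K,s)$ equals $1$ if $K'\cong K$ and $0$ otherwise.*

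*Proof.* Let $W\subset\mathbb{Z}_p^4$ and $W'\subset\mathbb{Z}_p^3$ be the trace zero lattices. The resolvent map $W\to W'$ sends $w$ to the trace zero part of
$$(w_1w_2+w_3w_4,\ w_1w_3+w_2w_4,\ w_1w_4+w_2w_3).$$
It is $S_4$-equivariant and has unit discriminant. Its twist by $K$ is a quadratic map $x$ between the trace zero parts of $K$ and of its resolvent $E$, and it lies in $V_K$.

Since $K$ is tame, its trace zero part has a basis $e_1,e_2,e_3$ such that the $p^{-\nu_j}e_j$ form a basis of $W\otimes\bar{\mathbb{Z}}_p$. Here $0\le\nu_j<1$, and the $\exp(2\pi\sqrt{-1}\,\nu_j)$ are the eigenvalues of an inertia generator $\tau$ on $W$. To construct it, take in each field factor the products of an unramified integral basis with the powers of a radical uniformizer. Then adjust the unramified elements to have trace zero. Choose such a basis for $E$ as well, with exponents $\mu_1,\mu_2$.

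In these bases $x=tx'$, where $x'\in V(\bar{\mathbb{Z}}_p)$ has unit discriminant. The diagonal element $t$ multiplies the twelve coordinates by $p^{\lambda}$, for the *weights* $\lambda=\nu_j+\nu_{j'}-\mu_l$. Let $i$ be the sum of the weights, so that $|\Delta(x)|=p^{-i}$. Let $\Lambda$ and $\Lambda^+$ be the coordinate lattices defined by $v_p\ge\lambda$ and $v_p>\lambda$. Put
$$U=\{y\in\Lambda\cap V_K:|\Delta(y)|=p^{-i}\}.$$

The set $U$ is invariant under translation by $\Lambda^+$. Indeed, if $y\in U$ and $y'\in y+\Lambda^+$, then $t^{-1}y$ and $t^{-1}y'$ have the same nonsingular reduction. Reduction matches the four zeros of $y$ with those of $y'$. The matching is Galois equivariant, because conjugation multiplies the entries of $t$ by roots of unity.

Let $n$ be the number of integral weights. Modulo $\mathbb{Z}$, the weights give the eigenvalues of $\tau$ on the rational representation $W'\otimes\operatorname{Sym}^2W^\vee$. They are therefore symmetric under negation, and
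$$\operatorname{vol}\Lambda=p^{-i-(12-n)/2},\qquad[\Lambda:\Lambda^+]=p^n.$$
The derivative of the orbit map identifies this representation with $\operatorname{Lie}G$. Hence $n$ is the dimension of the block diagonal subgroup $G_0\subset G$ that commutes with $t$. The orbit of $x$ in $\Lambda/\Lambda^+$ under $G_0(\mathbb{Z}_p)$ has at least $|G_0(\mathbb{F}_p)|/24\gg p^n$ elements. So $\operatorname{vol}U\asymp\operatorname{vol}\Lambda$.

By (2.1), a suitable multiple $\Phi_K\asymp p^{(12-n)/2}1_U$, with shift $i$, has the required values of $Y$. Its transform is supported on $\Lambda^*=(\Lambda^+)^\vee$, which is defined by $v_p\ge-1-\lambda$. Moreover
$$\|\Phi_K\|_2\operatorname{vol}(\Lambda^*)^{1/2}\ll p^{(12-n)/2}p^{n/2}=p^6.$$

Let $x_0$ be obtained from $x$ by setting the coordinates of nonintegral weight to zero. Then $p^{-1}t^{-2}x_0$ lies in $\Lambda^*$ and has $|\Delta|=p^{12+i}$. Cauchy–Schwarz and Plancherel give $\|\hat\Phi_K\|_1\ll p^6$. For $\theta=11/12+\epsilon$, the same argument and Lemma 2.2 with $\kappa=2(1-\theta)$ give
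$$\int|\hat\Phi_K|\,|\Delta|^{\theta-1}\ll p^{6-(12+i)(1-\theta)}.\qquad∎$$

**Lemma 4.4.** *There is a function $\Theta$, with dual exponents $(4,8)$, such that $Y(K,\Theta,s)=1_{(123)}(K)$.*

*Proof.* In the preceding construction take $\nu=(\frac23,\frac13,0)$ and $\mu=(\frac13,\frac23)$. Then $i=2$, and $\Lambda\subset V(\mathbb{Z}_p)$ is defined by $p\mid a_{11},a_{12},a_{13},a_{22},b_{11},b_{12}$.

Let $U\subset\Lambda$ be the set where $a_{11}/p$, $a_{23}$, $b_{13}$ and $b_{22}$ are units. These are the four coordinates of integral weight. On $U$ we have $|\Delta|=p^{-2}$, and the algebra depends only on these coordinates. Setting the others to zero, we find that it is
$$\mathbb{Q}_p\times\mathbb{Q}_p\Big(\sqrt[3]{a_{11}b_{13}/(a_{23}b_{22})}\Big).$$
Thus all algebras of type $(123)$ occur with equal volume, and they have equally many automorphisms. A suitable $\Theta\asymp p^41_U$ therefore has the required values of $Y$.

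By inclusion–exclusion, $1_U$ is a signed sum of the indicator functions of $16$ coordinate sublattices of $\Lambda$. Their duals contain $\Lambda^\vee$. Exchanging $Q_1\leftrightarrow Q_2$ and $z_1\leftrightarrow z_3$ carries $p\Lambda^\vee$ to $\Lambda$, so $\sup_{\Lambda^\vee}|\Delta|=p^{10}$. We conclude as in Lemma 4.2. ∎

### 4.4 Expansion of the Local Weights

We suppress $K$ and $s$ from the notation. Define remainders $R_e(K,s)$ by
$$\omega_{L,p}=R_e+\begin{cases}Y(\mathbf 1)-p^{-2s}Y(\Psi_0),&e=1,\\ p^{-2s}\big(Y(\mathbf 1)+Y(\Psi_1)+Y(\Psi_2)\big),&e=2,\\ p^{-8s/3}Y(\Theta),&e=3,\\ 0,&e\ge4.\end{cases}\tag{4.1}$$
The $R_e$ are holomorphic in $\sigma\ge0.83$. There, the table in Section 2.1 and Lemmas 4.1 and 4.4 give
$$R_e(K,s)\ll\begin{cases}p^{-2.48+\epsilon},&K\text{ of type }(123),\\ p^{-2.15+\epsilon},&\text{otherwise.}\end{cases}\tag{4.2}$$
By Lemma 4.3, $R_e=\sum_KR_e(K,s)Y(\Phi_K)$. So (4.1) expresses $\omega_{L,p}$ as a combination of $O(1)$ functions $Y(\Phi)$.

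### 4.5 Optimization

**Proposition 4.5.** *The family $(\xi_L)$ is summable.*

*Proof.* For $p\in T$, let $\Phi_K$ be a multiple of the indicator function of a small compact open subset of $V_K$, normalized so that $Y(\Phi_K)$ is the indicator of $K$. Then $Y^*(\Phi_K)=O(1)$, and $\omega_{L,p}$ is a combination of the $Y(\Phi_K)$ with bounded coefficients.

Multiplying the local expansions gives
$$\xi_L(s)=\sum_\Phi\kappa_{L,\Phi}(s)\,\eta(\Phi,s),\qquad\eta(\Phi,s)=\sum_K\frac1{|\operatorname{Aut}K|}\prod_pY(K_p,\Phi_p,s).\tag{4.3}$$
Here $\Phi=\prod\Phi_p$ runs over products of our test functions, almost all equal to $\mathbf 1$. The coefficient $\kappa_{L,\Phi}$ is the product of the local coefficients. Note that $\eta(\Phi,s)=I^s\xi(\Phi,s)$, where $I=\prod_pp^{i}$ collects the shifts.

We will show that
$$\sum_{L,\Phi}|\kappa_{L,\Phi}(s)P(s)\eta(\Phi,s)|\ll|s|^{O(1)}\tag{4.4}$$
for $\sigma\ge2$ and for $\sigma=0.83$. By (M), at most $O(q_L^\epsilon)$ fields $L$ have given ramification indices outside $T$. So for each fixed $K$, the sums over $L$ and $\Phi$ below are bounded by Euler products.

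Suppose first that $\sigma\ge2$, and take absolute values everywhere. By Lemma 4.1 and (4.2), the Euler factor is $1+O(p^{-2})$ if $K_p$ is unramified, and $O(p^{-2})$ otherwise. The sum over $K$ converges by Corollary 3.2. This proves (4.4), and also justifies (4.3), for $\sigma\ge2$.

Now let $\sigma=0.83$. For any $B>0$, Cauchy's theorem gives
$$(P\eta)(s)=\frac1{2\pi\sqrt{-1}}\int_{(2)}\big((P\eta)(s+u)B^u+(P\eta)(s-u)B^{-u}\big)e^{u^2}\frac{du}u.$$
Apply Theorem 2.1 to the second term, and expand both terms as sums over $K$. For each $K$, move the contours to $\operatorname{Re}(s+u)=\theta$ and $\operatorname{Re}(1-s+u)=\theta$ respectively, where
$$\theta=1+\epsilon\ \text{ if $K$ is ordinary},\qquad\theta=\tfrac{11}{12}+\epsilon\ \text{ if $K$ is exceptional}.$$
No pole is crossed, and we obtain
$$|P(s)\eta(\Phi,s)|\ll|s|^{O(1)}\sum_K\Big(B^{\theta-\sigma}\prod_pY(K_p,\Phi_p,\theta)+B^{1-\theta-\sigma}\prod_pY^*(K_p,\Phi_p,\theta)\Big).$$

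Choose $B=\prod_{p\notin T}p^{b(\Phi_p)}$, with $b(\mathbf 1)=0$ and the other values given in the table below. Summing over $L$ and $\Phi$, we get two Euler products for each $K$.

In both products, the function $\mathbf 1$ contributes $Z(K_p,\mathbf 1,\theta)(1+O(p^{-1.6}))$ to the factor at $p$. Any other test function has $Y\ll1$. Suppose it has coefficient $O(p^{-v+\epsilon})$ and dual exponents $(c,k)$. Up to $p^{O(\epsilon)}$, it then contributes at most $p^\rho$ to the first product and $p^{\rho^*}$ to the second, where
$$\rho=-v+b(\theta-\sigma),\qquad\rho^*=-v+b(1-\theta-\sigma)+c-k(1-\theta).$$
The last four columns give these exponents, rounded up.

| function | $v$ | $(c,k)$ | $b$ | $\rho(1)$ | $\rho^*(1)$ | $\rho(\frac{11}{12})$ | $\rho^*(\frac{11}{12})$ |
|---|---|---|---|---|---|---|---|
| $\Psi_0,\Psi_1,\Psi_2$ | $1.66$ | $(3,4)$ | $3.85$ | $-1.005$ | $-1.85$ | $-1.32$ | $-1.86$ |
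| $\Theta$ | $2.21$ | $(4,8)$ | $4$ | $-1.53$ | $-1.53$ | $-1.86$ | $-1.86$ |
| $\Phi_{K'}$, type $\ne(123)$ | $2.15$ | $(6,12)$ | $6.5$ | $-1.04$ | $-1.54$ | $-1.58$ | $-2.00$ |
| $\Phi_{K'}$, type $(123)$ | $2.48$ | $(6,12)$ | $6$ | $-1.46$ | $-1.46$ | $-1.96$ | $-1.96$ |

For small $\epsilon$, every such contribution is $O(p^{-1.004})$.

If $K$ is exceptional and $K_p$ has type $(123)$, every such contribution is even $O(p^{-1.85})$. Only the entries $-1.32$ and $-1.58$ need comment. The first improves by $5/6$, by Lemma 4.1. The second does not occur, since $Y(K_p,\Phi_{K'},\theta)=0$. Note that $1.85>11/6$.

It follows that both Euler products are
$$\ll\begin{cases}(q_1q_2q_3q_4)^{-1-\epsilon/2},&K\text{ ordinary},\\(q_1q_4q_3^2)^{-11/12-\epsilon/2}\,q_2^{-1-\epsilon/2},&K\text{ exceptional}.\end{cases}$$
Corollary 3.2 now gives (4.4) on $\sigma=0.83$.

Finally, apply the Phragmén–Lindelöf principle to finite subsums of the functions $\kappa_{L,\Phi}P\eta$, with arbitrary coefficients of modulus one. This gives (4.4) throughout the strip. By Vitali's theorem, (4.3) then continues $P\xi_L$ holomorphically to $\sigma>0.83$. ∎

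### 4.6 Removing the Other Algebras

**Proposition 4.6.** *The family $(D_L)$ is summable.*

*Proof.* We show that three kinds of sums form summable families.

*(a) Sums, with bounded coefficients, over algebras with $q_1q_4\mid q_L$.* Let $n$ be the product of the primes outside $T$ that ramify in $K$ or $L$. Let $r\mid n$ be the product of those that ramify in the resolvent $E$. Section 2.1 gives $|\omega_L(K,s)|\le n^{-2\sigma}$.

By (M), (3.1) and (3.2), there are $O(n^\epsilon r^{0.56})$ pairs $(K,L)$ with given $E$ and $n$. By (3.2), there are $O(R^{1+\epsilon})$ algebras $E$ with $r\le R$. Since $2\sigma-0.56>1$, the sum over $K$ and $L$ converges absolutely.

*(b) The sum of $\omega_L(\mathbb{Q}\times E,s)$ over cubic fields $E$.* Fix the completions of $E$ at $T$. For $p\mid q_L$, write
$$\omega_{L,p}=\operatorname{Disc}_p(E)^{-s}\big(\alpha_p+\beta_p1_{(12)}+\gamma_p1_{(123)}\big).$$
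By Section 2.1, $\alpha_p\ll p^{-2\sigma}$, $\beta_p\ll p^{-\sigma}$ and $\gamma_p\ll p^{-2\sigma/3}$.

Let $f_{r,t}(s)$ be the discriminant series of the cubic fields that are partially ramified at the primes dividing $r$ and totally ramified at those dividing $t$. By [BTT, Theorems 1.3 and 1.4], their counting function is $A_{r,t}X+B_{r,t}X^{5/6}+\mathcal E_{r,t}(X)$, where
$$A_{r,t},B_{r,t}\ll(rt^2)^{-1+\epsilon},\qquad\sum_{r\le R,\ t\le R'}|\mathcal E_{r,t}(X)|\ll X^{2/3+\epsilon}R^{2/3}.$$
By partial summation,
$$\sum_{r\le R,\ t\le R'}|P(s)f_{r,t}(s)|\ll|s|^{O(1)}R^{2/3}.$$
For $q_L=q_0rt$, the coefficient of $f_{r,t}$ is $O(q_L^\epsilon q_0^{-2\sigma}r^{-\sigma}t^{-2\sigma/3})$. Since $\sigma>0.83$, dyadic summation proves summability.

*(c) The sum over towers $K/F/\mathbb{Q}$ of quadratic algebras.* Each tower is weighted by the inverse order of its automorphism group. We argue as in [CDO].

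For fixed $F$, the algebras $K$ correspond to quadratic idèle class characters of $F$. Poisson summation turns their sum into a bounded multiple of
$$\sum_{u\in F^\times/F^{\times2}}\prod_{p\le\infty}\hat\omega_{L,p}(u),$$
where $\omega_{L,\infty}=1$. For $p\notin T$, the weight is invariant under unramified twists. So only classes $u$ with even valuation outside $T$ contribute. By genus theory, there are $O((\operatorname{Disc}F)^\epsilon)$ of these.

Let $n$ be the product of the primes outside $T$ that divide $q_L\operatorname{Disc}F$. At the other primes outside $T$, the factor is
$$\prod_{\mathfrak p\mid p}\Big(1+\Big(\frac u{\mathfrak p}\Big)N\mathfrak p^{-s}\Big).$$
The product of these factors is $O(n^\epsilon)$ times a quadratic Hecke $L$-function of $F$, of total conductor $O(\operatorname{Disc}F)$. That $L$-function has a pole of order at most $2$ at $s=1$. Each factor at $p\mid n$ is $O(p^{-2\sigma})$. By the convexity bound, the total over $L$, $F$ and $u$, multiplied by $P(s)$, is
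$$\ll|s|^{O(1)}\sum_nn^{-1.66+0.085+\epsilon}\ll|s|^{O(1)}.$$

We now compare. The sum (c) counts each $K$ whose resolvent is not a field with weight $1/|\operatorname{Aut}K|$, or three times this if the resolvent is $\mathbb{Q}^3$. So $\xi_L-D_L$ differs from the sum of (b) and (c) only in two kinds of terms:

- algebras of square discriminant, which have $q_1q_4=1$;
- $S_4$ fields whose Galois closure meets $L$, so that their quadratic resolvent lies in $L$.

Both kinds are covered by (a). ∎

### 4.7 Constants for the Main Term and the Secondary Term

In Theorem 1.2 we have $C_1(\Sigma)>0$. The formula for the secondary constant in [ST2, Theorem 1] is
$$\begin{aligned}C_{5/6}(\Sigma)={}&M\zeta(\tfrac13)\prod_p(1-p^{-1/3})\sum_{K\in\Sigma_p}\frac{J_p(K)}{\operatorname{Disc}_p(K)|\operatorname{Aut}K|}\\&+M'\zeta(\tfrac23)\prod_p(1-p^{-2/3})\sum_{K\in\Sigma_p}\frac{J'_p(K)}{\operatorname{Disc}_p(K)|\operatorname{Aut}K|},\end{aligned}$$
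with $M,M'>0$. Here $J_p(K)$ and $J_p'(K)$ are the integrals of $|\det Q|^{-2/3}$ and $\varepsilon(Q)|\det Q|^{-2/3}$ over the primitive $\mathbb{Z}_p$-combinations $Q$ of the pair attached to $\mathcal O_K$. The Hasse invariant $\varepsilon(Q)$ is $1$ for isotropic $Q$ and $-1$ for anisotropic $Q$.

To rule out cancellation in the sum over $L$, we need the sign of this constant.

**Lemma 4.7.** *We have $J'_p(K)>0$ for every $p$ and $K$. Consequently $C_{5/6}(\Sigma)<0$ for every $\Sigma$.*

*Proof.* Let $E$ be the resolvent of $K$, and let $\alpha\in E^\times$ be the element of square norm attached to $K$. Over $\mathbb{Q}_p$, the pencil consists of the forms
$$Q_y(z)=\operatorname{Tr}(y\alpha z^2)\quad\text{on }E,\qquad\operatorname{Tr}y=0.$$
The determinant of $Q_y$ is a constant multiple of $Ny$. The integrand is homogeneous of degree $-2$, so a change of lattices multiplies $J_p'$ by a positive number.

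Let $\chi=(\,\cdot\,,\alpha)_E$, which is trivial on $\mathbb{Q}_p^\times$. Let $\mathbf e$ be the standard additive character of $\mathbb{Q}_p$. Let $W(\chi)=\pm1$ be the root number of $\chi$ with respect to $\mathbf e\circ\operatorname{Tr}$.

The form $\operatorname{Tr}(yz^2)$ vanishes at $z=1$, and it has the same determinant as $Q_y$ modulo squares. Thus $\varepsilon(Q_y)$ is the ratio of their Weil indices. This ratio is the Weil index of $\operatorname{Tr}(y(z^2-\alpha z'^2))$. The Weil index of the norm form of a quadratic extension is the root number of its character [JL, §1]. Hence
$$\varepsilon(Q_y)=\chi(y)W(\chi).$$

By Tate's local functional equation,
$$\lim_{n\to\infty}\int_{p^{-n}\mathcal O_E}\chi(y)|Ny|^{-2/3}\,\mathbf e(\operatorname{Tr}y)\,dy$$
is a positive multiple of $W(\chi)L(\frac13,\chi)/L(\frac23,\chi)$, and so of $W(\chi)$.

Now write $y=ty_0$ with $y_0$ primitive. The powers of $|t|$ cancel, and the integral over $t$ is $p^n$ times the indicator of $\operatorname{Tr}y_0\in p^n\mathbb{Z}_p$. On primitive vectors, the plane $\operatorname{Tr}y=0$ meets $Ny=0$ transversally. So the limit is also a positive multiple of the integral of $\chi(y)|Ny|^{-2/3}$ over the primitive vectors of trace zero.

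Therefore $J'_p(K)$ is a positive multiple of $W(\chi)^2=1$. The last claim follows because $\zeta(\frac13)$ and $\zeta(\frac23)$ are negative. ∎

For each $L$, let $\Sigma$ run over the choices of a single local algebra at every prime that lies in $T$ or divides $q_L$. On $F(\Sigma)$, the ratio $\operatorname{Disc}(K\otimes L)^{1/m}/\operatorname{Disc}K$ is a constant $\lambda_{L,\Sigma}$. The constants of Theorem 1.3 are
$$C_1=\frac1m\sum_{L,\Sigma}\frac{C_1(\Sigma)}{\lambda_{L,\Sigma}},\qquad C_2=\frac1m\sum_{L,\Sigma}\frac{C_{5/6}(\Sigma)}{\lambda_{L,\Sigma}^{5/6}}.\tag{4.5}$$
Their convergence is shown in the next proof.

### 4.8 Proof of the Main Theorems

**Proof of Theorems 1.3 and 1.4.** Suppose that $H$ satisfies (M) and that an $H$-field exists.

Theorem 1.2 and part (a) of Proposition 4.6 show that each $D_L$ has simple poles at $1$ and $5/6$. Its residues are the sums over $\Sigma$ in (4.5). By Proposition 4.6, Vitali's theorem and the maximum principle, the series
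$$\sum_L(s-1)(s-\tfrac56)D_L(s)$$
converges locally uniformly in $\sigma>0.83$, with polynomial growth. So $D=\sum_LD_L$ is holomorphic there except for simple poles at $1$ and $5/6$, with residues $mC_1$ and $mC_2$. We have $C_1>0$, and $C_2<0$ by Lemma 4.7.

By Mellin inversion,
$$N(S_4\times H,\psi,X)=\frac1{2\pi\sqrt{-1}\,m}\int_{(2)}D(s)\tilde\psi(s/m)X^{s/m}\,ds.$$
Move the contour to $\sigma=0.83+\epsilon$. Since $5/6-0.83=1/300$, this gives the asserted formula.

A nilpotent group is a Galois group over $\mathbb{Q}$, by Shafarevich's theorem. It also satisfies (M), as shown in [KW]. Over $\mathbb{Q}$ this is quickly seen by induction along a central series. Two lifts through a central $C_\ell$ that are unramified outside $q$ differ by one of $O(q^\epsilon)$ Dirichlet characters. This proves Theorem 1.3.

For the converse we use the power trick of [PTW] and [KW]. The hypothesis implies $N(S_4\times H,X)\ll X^{1/m}$ for every finite $H$. Fix $m$ quartic $S_4$ fields with distinct quadratic resolvents. Every $H$-field $L$ is disjoint from the Galois closure of one of them, say $K$. If $L$ is unramified outside $q$, then
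$$\operatorname{Disc}(KL)\ll\operatorname{Disc}(L)^4\ll q^{4m}.$$
So there are $O_H(q^4)$ such $L$.

Apply this to all subgroups of $\Gamma^k$, for a finite group $\Gamma$. The number of homomorphisms $\operatorname{Gal}(\bar{\mathbb{Q}}/\mathbb{Q})\to\Gamma$ unramified outside $q$ then has $k$-th power $O_k(q^4)$. Letting $k$ grow gives (M) for $\Gamma$. ∎

**Proof of Theorem 1.5.** Take $H$ trivial. At each $p\mid q$, replace the local weight by $p^{-3}1_{\Sigma_p}(K)\operatorname{Disc}_p(K)^{-s}$. This whole weight satisfies (4.2), so it may be treated like the case $e\ge4$. The proof of Proposition 4.5 then bounds $P(s)$ times the discriminant series of all quartic algebras satisfying $\Sigma$ by $O(q^3|s|^{O(1)})$.

It remains to remove the other algebras as in Proposition 4.6.

- The sum (a) is bounded independently of $\Sigma$.
- For (b), [BTT, Theorem 1.3] gives an error $O(q^{8/3}X^{2/3+\epsilon})$ for arbitrary conditions at the primes dividing $q$.
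- In (c), the class $u$ may now have odd valuation above $q$. This multiplies the number of classes by $O(q^\epsilon)$ and the conductors by at most $q^2$.

So the same bound holds for the series of $F(\Sigma)$. Its poles and residues are given by Theorem 1.2, and moving the contour to $\sigma=0.83+\epsilon$ finishes the proof. ∎
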